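\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rest}{\restriction}
\newcommand{\Seq}[1]{\langle #1\rangle}
\newcommand\Ecal{\mathcal{E}}
\newcommand\Fcal{\mathcal{F}}
\newcommand\Hcal{\mathcal{H}}
\newcommand\Ical{\mathcal{I}}
\newcommand\Ycal{\mathcal{Y}}
\newcommand\Pscr{\mathscr{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Complete properness and the continuum]
{Completely proper forcing and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the forcing axiom for completely proper forcings implies
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. This strengthens Moore's theorem that
the axiom refutes the Continuum Hypothesis. The conclusion persists if the
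forcings are also required to be weakly $\alpha$-proper for all $\alpha$ below
any fixed countable ordinal. The word ``weakly'' cannot be removed: we show
that in Shelah's theorem on iterations which add no reals,
${<}\omega_1$-properness can be replaced by $\omega$-properness.
\end{abstract}
\maketitle

\section{Introduction}

Todorcevic and Veli\v{c}kovi\'c proved that the Proper Forcing Axiom settles
the Continuum Problem: it implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$
(see \cite{Vel}). Much less is known about axioms for forcings which add no
reals. A central example is CPFA, which asserts that any $\aleph_1$ dense
subsets of a completely proper forcing are met by a filter. Complete properness
is designed to avoid the weak diamond obstruction to preserving the Continuum
Hypothesis (CH). Nevertheless Moore \cite{Moore}, answering a question of
Shelah, showed that CH yields a completely proper tree of height $\omega_1$
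with no uncountable branch, and hence that CPFA implies $2^{\aleph_0}>\aleph_1$.

Moore's argument gives no upper bound on the continuum. Unlike the related
incompatibility theorem of \cite{ALM}, it also does not rule out
$2^{\aleph_0}<2^{\aleph_1}$. The main result of this article determines both
cardinals, and does so from a weaker axiom.

\begin{thm}\label{main}
Let $\rho<\omega_1$. The forcing axiom for completely proper forcings which are
weakly $\alpha$-proper for every $\alpha<\rho$ implies
\[
2^{\aleph_0}=2^{\aleph_1}=\aleph_2 .
\]
In particular, CPFA implies these equalities.
\end{thm}

The theorem follows from two independent results, Theorems \ref{tree_thm} and
\ref{coding_thm}:
\begin{enumerate}
\item\label{first} under CH, for every $\rho<\omega_1$ there is a completely
proper tree which is weakly $\alpha$-proper for all $\alpha<\rho$, which has no
uncountable branch, and which adds one;
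\item\label{second} the forcing axiom for completely proper forcings which are
$\alpha$-proper for all $\alpha<\omega_1$ implies $2^{\aleph_1}=\aleph_2$.
\end{enumerate}
These should be compared with the following theorem of Shelah, as extended by
Eisworth and Nyikos. Here \emph{$2$-complete} refers to completeness for a
simple $2$-completeness system, a consequence of complete properness.

\begin{thm}[\cite{PIF}, \cite{EN}]\label{old}
A countable support iteration of $2$-complete forcings which are weakly
$\alpha$-proper for every $\alpha<\omega_1$ adds no reals.
\end{thm}

Thus, granted the consistency of a supercompact cardinal, Theorem \ref{main}
fails for $\rho=\omega_1$, and so its range of $\rho$ is exact. One might expect
that Theorem \ref{main} also holds with the word ``weakly'' deleted. This is
false as soon as $\rho>\omega$.

\begin{thm}\label{iteration}
A countable support iteration of $2$-complete, $\omega$-proper forcings adds no
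reals. Consequently the forcing axiom for such forcings is consistent with CH,
relative to a supercompact cardinal.
\end{thm}

Later work on consistency with CH has accommodated forcings which destroy club
guessing and so are not $\omega$-proper \cite{AM} \cite{GS} \cite{Hir}.
For forcings which respect towers of models, the tool in use is still Shelah's
theorem, with $\alpha$-properness assumed for every countable $\alpha$ (see for
instance \cite{KM}). As for (\ref{second}), the forcing axiom for all
${<}\omega_1$-proper forcings is known to imply
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ (see \cite[3.55]{AV}). That axiom includes
$\mathrm{MA}_{\aleph_1}$, whereas the one in (\ref{second}) is consistent with CH.

Several ideas below are borrowed. The outline of Section \ref{tree_sec} is
Moore's \cite{Moore}, which in turn builds on \cite[XVIII.1]{PIF}. This includes
the use of an enumeration of $H(\omega_1)$, the greedy choice of disjoint
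pieces of conditions, Lemma \ref{cover}, and the reconstruction of a sequence of
clubs from an initial part. The pieces are selected differently here, so that
towers can be handled. In Section \ref{coding_sec}, the plan of coding subsets
of $\omega_1$ by ordinals below $\omega_2$ follows \cite{MRP} and \cite{Vel}.
The side conditions come from the P-ideal dichotomy \cite{AT} \cite{PID}, a club
version of which is studied in \cite{Hir}. The recursion in Lemma \ref{coherent}
is modeled on Koszmider's \cite{Kos}. In Section \ref{iteration_sec}, the
induction on pairs of generic filters and the hierarchy of models are Shelah's
\cite{GS} \cite{PIF}. The new ingredients there are staggered pairs and the
binary tree of Lemma \ref{game}.

The reader is assumed to know proper forcing at the level of \cite{Abr}.
The proofs do not depend on the results of \cite{Moore}.

\section{Background on completeness and towers}

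We write $p\le q$ when $q$ is stronger than $p$. Throughout, $\theta$ is a
sufficiently large regular cardinal. A countable $M\prec H(\theta)$ is
\emph{suitable} for $Q$ if $Q,\Pscr(Q)\in M$. Its \emph{height} is
$M\cap\omega_1$. Let $\Gen(M,Q)$ be the set of filters on $Q\cap M$ which meet
every dense set in $M$. A condition is \emph{totally generic} for $M$ if it is
an upper bound of such a filter.

A \emph{tower of length $\alpha$} is a continuous increasing sequence
$\Seq{M_i:i\le\alpha}$ of suitable models with $\alpha\in M_0$ and
$\Seq{M_i:i\le j}\in M_{j+1}$ for $j<\alpha$. We call $Q$ \emph{$\alpha$-proper}
if, for every such tower, each $p\in Q\cap M_0$ has an extension which is
$(M_i,Q)$-generic for all $i$. It is \emph{weakly $\alpha$-proper} if $p$ always
has an extension forcing that $\{i\le\alpha:\dot G\cap M_i\in\Gen(M_i,Q)\}$ has
ordertype $\alpha+1$.

The next definitions are from \cite{minimal} and \cite{Moore}. An \emph{arrow}
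$M\to N$ is an elementary embedding of $M$ into a countable transitive set $N$,
whose range belongs to $N$ and is countable there. A filter $G\subseteq Q\cap M$
is \emph{prebounded} for this arrow if, for every arrow $N\to P$ such that the
pointwise image of $G$ belongs to $P$, that image has an upper bound in the
sense of $P$. We call $Q$ \emph{completely proper} if for every suitable $M$,
every $p\in Q\cap M$, and any countably many arrows $M\to N_j$, some
$G\in\Gen(M,Q)$ contains $p$ and is prebounded for all of them. Allowing
countably many arrows gives the smallest of the classes considered in
\cite{Moore}, and hence the strongest form of Theorem \ref{main}.

We will verify complete properness using the following criterion.

\begin{lem}\label{criterion}
Suppose that for each suitable $M$ there are $a\in M$, $k<\omega$, and first
order formulas $\varphi,\psi$ with parameter $a$ such that:
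\begin{enumerate}[(i)]
\item whenever $X\prec_{\Sigma_k}H(\theta)$ is countable and contains $a$ and
$Q$, there is $z\subseteq X$ such that $(X,\in,z)\models\varphi$ and every
$G\in\Gen(X,Q)$ with $(X,\in,z,G)\models\psi$ has an upper bound;
\item whenever $p\in Q\cap M$ and $(M,\in,z_j)\models\varphi$ for $j<\omega$,
there is $G\in\Gen(M,Q)$ containing $p$ with $(M,\in,z_j,G)\models\psi$ for all $j$.
\end{enumerate}
Then $Q$ is completely proper.
\end{lem}

\begin{proof}
Given arrows $\epsilon_j:M\to N_j$, apply (i) inside $N_j$ to
$X_j=\epsilon_j[M]$. Let $z'_j$ be the witness and put
$z_j=\epsilon_j^{-1}[z'_j]$. Choose $G$ by (ii). An arrow $\epsilon:N_j\to P$
sends $X_j$ and $z'_j$ to their pointwise images, since they are countable in
$N_j$. If the image $G'$ of $G$ is in $P$, then
$(\epsilon(X_j),\in,\epsilon(z'_j),G')$ is isomorphic to $(M,\in,z_j,G)$.
So $P$ sees that $G'$ is generic and satisfies $\psi$. By elementarity, $G'$ is
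bounded in $P$.
\end{proof}

Finally, call $Q$ \emph{$2$-complete} if there are a regular $\chi$ with
$\Pscr(Q)\in H(\chi)$, a club of countable $M\prec H(\chi)$, and an assignment
$(\bar M,\bar Q,\bar p,x)\mapsto A_x$, definable over $H(\omega_1)$ from a
parameter, with the following properties. If $M$ is in the club,
$p\in Q\cap M$, and bars denote the transitive collapse, then:
\begin{itemize}
\item each $A_x$ $(x\in H(\omega_1))$ is a set of $\bar M$-generic filters on
$\bar Q$ which contain $\bar p$, and any two of these sets intersect;
\item for some $x$, every member of $A_x$ is the collapse of a filter with an
upper bound in $Q$.
\end{itemize}
This includes the forcings which are complete for a simple $2$-completeness
system in the sense of \cite{PIF}. It also includes the completely proper
forcings \cite{minimal}: for an arrow $x$ out of $\bar M$, let $A_x$ consist of
the filters prebounded for $x$.

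\section{The construction of the tree}\label{tree_sec}

In this section we assume CH. Fix a bijection $\ind:H(\omega_1)\to\omega_1$,
and call $\ind(x)$ the \emph{index} of $x$. For each countable limit $\delta$
fix a ladder $C_\delta$, that is, a cofinal subset of ordertype $\omega$.
Fix an infinite additively indecomposable $\rho<\omega_1$.

A set $X\subseteq\omega_1$ is \emph{thick} at a limit ordinal $\delta$ if
$X\cap(\gamma,\delta)$ has ordertype at least $\rho$ for every $\gamma<\delta$.
The sets which are not thick at $\delta$ form an ideal, and every club is thick
at club many ordinals.

Let $E\subseteq\omega_1$ be a club. We define a tree $T=T_E$ together with
partial functions $g_\beta$ on $\beta$, for $\beta<\omega_1$. If $C$ is a ladder
and $\xi<\sup C$, write $g_C(\xi)=g_\beta(\xi)$, where
$\beta=\min(C\setminus(\xi+1))$. A partial function $g$ \emph{predicts $t$ at
$\xi$} if $g(\xi)$ is defined and equals $t\cap\xi$.

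The tree $T$ is ordered by end extension. It consists of the countable closed
sets $t$ of limit points of $E$ such that, for every limit point $\delta$ of $t$:
\begin{enumerate}[(T1)]
\item the set of $\xi\in t\cap\delta$ at which $g_{C_\delta}$ does not predict
$t$ is not thick at $\delta$;
\item $\ind(t\cap\xi)<\delta$ for all $\xi<\delta$;
\item $\ind(t\cap\delta)>\min(E\setminus(\delta+1))$.
\end{enumerate}
Any element of $T$ can be extended by any larger limit point of $E$. Hence there
are $\aleph_1$ dense sets such that a filter meeting them is an uncountable
branch.

A \emph{tile} is a pair $(t,a)$ with $a\subseteq t\in T$ such that, whenever
$\mu\notin a$ is a limit point of $a$, the function $g_{C_\mu}$ predicts $t$ at
all sufficiently large $\xi\in a\cap\mu$. The \emph{body} of the tile is $a$,
and its \emph{span} is $\bigcup_{\xi\in a}(\xi,\ind(t\cap\xi)]$. For
$t\subseteq\beta$, these definitions refer only to $g_{\beta'}$ with
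$\beta'<\beta$.

We define $g_\beta$ by recursion, along with a countable set $\Fcal_\beta$ of
tiles. Let $\Ycal_\beta$ consist of $\emptyset$ and all sets
\[
X\cap\Fcal_{\beta_1}\cap\dots\cap\Fcal_{\beta_m}
\qquad(m\ge0,\ \beta_i<\beta),
\]
where $X$ is a countable set of tiles $(t,a)$ with $t\subseteq\beta$, and
$\ind(X)<\beta$. Let $\Seq{Y_n:n<\omega}$ and $\Seq{\eta_n:n<\omega}$ be the
enumerations of $\Ycal_\beta$ and $\beta+1$ of least index. At step $n$, look
for a tile in $Y_n$ whose body misses the bodies already chosen and whose span
misses $\{\eta_0,\dots,\eta_n\}$. If there is one, put the one of least index
into $\Fcal_\beta$. Finally set $g_\beta(\xi)=t\cap\xi$ whenever
$(t,a)\in\Fcal_\beta$ and $\xi\in a$.

\begin{lem}\label{greedy}
\begin{enumerate}[(a)]
\item If $\delta\le\beta$ is a limit ordinal, then $\ind(g_\beta(\xi))<\delta$
for all sufficiently large $\xi<\delta$ in the domain of $g_\beta$.
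\item Let $Y\in\Ycal_\beta$. Suppose that for all finite
$F\subseteq\Fcal_\beta$ and finite $u\subseteq\omega_1$, some tile in $Y$ has
body disjoint from the bodies in $F$ and span disjoint from $u$. Then
$Y\cap\Fcal_\beta\ne\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\xi<\delta\le\ind(g_\beta(\xi))$, then $\xi$ lies in the body of a tile of
$\Fcal_\beta$ whose span contains $\delta$. There are finitely many such tiles
$(t,a)$, and for each of them $t\cap\delta$ is bounded in $\delta$ by (T2).
This proves (a). Part (b) is immediate from the construction.
\end{proof}

\begin{lem}\label{unique}
Suppose $E\cap\nu=E'\cap\nu$, $t\in T_E$, $t'\in T_{E'}$, and $t\cap t'$ is thick
at $\nu$. Then $t\cap\nu=t'\cap\nu$.
\end{lem}

\begin{proof}
The ordinal $\nu$ is a limit point of both clubs. By induction on $\beta<\nu$,
the two constructions give the same nodes contained in $\beta$, the same
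$\Fcal_\beta$, and the same $g_\beta$. So they give the same $g_{C_\nu}$.
By (T1), cofinally many $\xi<\nu$ satisfy $t\cap\xi=g_{C_\nu}(\xi)=t'\cap\xi$.
\end{proof}

In Lemmas \ref{cover}--\ref{weak} we assume that $T$ has no uncountable branch.

\begin{lem}\label{cover}
If $B$ is a club and $\gamma<\omega_1$, then for some $\mu<\omega_1$ the set
$B\cap(\gamma,\mu)$ is not covered by finitely many elements of $T$.
\end{lem}

\begin{proof}
Otherwise, after passing to a tail of $B$, every $B\cap\mu$ is so covered. Let
$S$ be the set of limit points $\mu$ of $B$ such that a single element of $T$
contains a tail of $B\cap\mu$. We claim that $S$ is stationary.

Given a club $B'$, choose $\nu$ at which $B'\cap\lim(B)$ is thick. Cover
$B\cap\nu$ by $t_1,\dots,t_n\in T$ with the sets $t_i\cap\nu$ distinct. By Lemma
\ref{unique}, no $t_i\cap t_j$ with $i\ne j$ is thick at $\nu$. Hence some
$\mu\in B'\cap\lim(B)\cap\nu$ belongs to exactly one $t_i$. The other $t_j$ are
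closed, so they miss a tail of $\mu$. Thus $\mu\in S$.

By pressing down, there are $\gamma'$ and uncountably many $\mu>\gamma'$ such
that $B$ is thick at $\mu$ and some $t_\mu\in T$ contains $B\cap(\gamma',\mu)$.
By Lemma \ref{unique}, the sets $t_\mu\cap(\mu+1)$ form an uncountable chain.
\end{proof}

\begin{lem}\label{common}
Let $s\in T$ and let $D\subseteq T$ be dense. Let $X(\gamma,\nu)$ be the set of
tiles $(t,t\setminus s)$ such that $s<t\in D$,
$t\setminus s\subseteq(\gamma,\nu)$, and all initial segments of $t$, including
$t$, have index below $\nu$. For each $n$ there is a club $B_n$ of limit
ordinals such that
\[
X(\gamma,\nu)\cap\Fcal_{\beta_1}\cap\dots\cap\Fcal_{\beta_n}\ne\emptyset
\]
whenever $\gamma<\nu\in B_n$ and $\beta_1,\dots,\beta_n\ge\nu$.
\end{lem}

\begin{proof}
Since $t\setminus s$ is closed, $(t,t\setminus s)$ is always a tile. Let $B_0$
be the club of limit $\nu$ with $X(\gamma,\nu)\ne\emptyset$ for all $\gamma<\nu$.
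Let $B_{n+1}$ consist of those $\nu\in B_n$ such that each $\gamma<\nu$ has a
$\mu<\nu$ for which $\ind(X(\gamma,\mu))<\nu$ and $B_n\cap(\gamma,\mu)$ is not
covered by finitely many elements of $T$. This is a club by Lemma \ref{cover}.

Let $\gamma<\nu\in B_{n+1}$, with $\mu$ as above. We may assume
$\nu\le\beta_1<\dots<\beta_{n+1}$. The set
$Y=X(\gamma,\mu)\cap\Fcal_{\beta_1}\cap\dots\cap\Fcal_{\beta_n}$ belongs to
$\Ycal_{\beta_{n+1}}$, and it suffices to verify the hypothesis of Lemma
\ref{greedy}(b). Given $F$ and $u$, let $W$ be the union of the nodes occurring
in $F$. Choose $\nu'\in(B_n\cap(\gamma,\mu))\setminus W$, and then
$\gamma'\in[\gamma,\nu')$ such that $(\gamma',\nu')$ misses $W\cup u$. By
induction $Y$ contains a tile from $X(\gamma',\nu')$. Its body and span are
contained in $(\gamma',\nu')$.
\end{proof}

By elementarity, a suitable model contains some choice of $\ind$, $\vec C$,
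$\rho$, and $E$ which produces $T$. If the model contains a given $\alpha<\rho$,
the choice can be made to preserve this inequality. We therefore assume that our
models contain these parameters. For a model $M$ of height $\delta$, the
elements of $M\cap H(\omega_1)$ are then exactly the sets of index below $\delta$.

\begin{lem}\label{step}
Let $M$ be suitable of height $\delta$, let $s\in T\cap M$, and let $D\in M$ be
dense. Let $\gamma<\delta\le\beta$, let $C^1,\dots,C^n$ be ladders in $\delta$,
and let $W$ be a finite union of elements of $T$. Then there is $t\in D\cap M$
with $s<t$ such that $t\setminus s$ lies above $\gamma$ and misses $W$, and each
of $g_\beta,g_{C^1},\dots,g_{C^n}$ predicts $t$ at every point of $t\setminus s$.
\end{lem}

\begin{proof}
Take $B_{n+1}\in M$ as in Lemma \ref{common}. By Lemma \ref{cover} and
elementarity, there is $\nu\in B_{n+1}\cap(\gamma,\delta)$ outside $W$. Increase
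$\gamma<\nu$ so that $(\gamma,\nu)$ misses $W$ and each $C^j$. Now apply Lemma
\ref{common} to $\beta$ and the ordinals $\min(C^j\setminus\nu)$.
\end{proof}

\begin{lem}
$T$ is completely proper.
\end{lem}

\begin{proof}
We use Lemma \ref{criterion}. In a model of height $\delta$, let $\varphi$ say
that $z$ codes a ladder $C$ in $\delta$ and a countable list of cofinal subsets
of $\delta$. Let $\psi$ say that $u=\bigcup G$ is not on the list, and that
$g_C$ predicts $u$ at all sufficiently large $\xi\in u$.

For (i), take $C=C_\delta$ and list the cofinal subsets of $\delta$ of index at
most $\min(E\setminus(\delta+1))$. If $G$ is generic and satisfies $\psi$, then
$u\cup\{\delta\}$ satisfies (T1) and (T3) at $\delta$. It satisfies (T2) because
the proper initial segments of $u$ lie in the model.

For (ii), construct $p=t_0<t_1<\cdots$ by Lemma \ref{step}. At step $n$ use the
$n$th dense set in $M$ and the first $n$ of the given ladders. Also place
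$t_{n+1}\setminus t_n$ above some point of $u_n\setminus t_n$, where $u_n$ is
the $n$th set occurring on the given lists. This ensures
$\bigcup_m t_m\ne u_n$.
\end{proof}

\begin{lem}\label{weak}
$T$ is weakly $\alpha$-proper for every $\alpha<\rho$.
\end{lem}

\begin{proof}
Call $\alpha$ \emph{basic} if it is $0$ or $\omega^\sigma$ with $\sigma\ge1$.
We prove the following by induction on basic $\alpha<\rho$. Suppose we are given
a tower of length $\alpha$ whose last model $M$ has height $\delta$, a node
$s\in T\cap M$, ordinals $\gamma<\delta\le\beta$, and a finite union $W$ of
elements of $T$. Then there is $t>s$ with $t\setminus s\subseteq(\gamma,\delta]$,
and a partition $t\setminus s=a\cup Z$, such that:
\begin{itemize}
\item $Z$ has ordertype $\alpha+1$, contains $\delta$, and consists of heights
of models in the tower for which $t$ is totally generic;
\item $(t,a)$ is a tile and $a\cap W=\emptyset$;
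\item both $g_\beta$ and $g_{C_\delta}$ predict $t$ at every point of $a$.
\end{itemize}
This suffices. Any tower of length less than $\rho$ splits into finitely many
intervals of basic length. We treat them in turn, using elementarity to find
each intermediate node in the next model.

After increasing $\gamma$ and discarding some of the nodes which make up $W$, we
may assume that each of them is cofinal in $\delta$. By (T2), their initial
segments bounded below $\delta$ are in $M$. List as $u_n$ the cofinal subsets of
$\delta$ of index at most $\min(E\setminus(\delta+1))$. We build
$s=s_0<s_1<\cdots$ in $M$ and put $t=\bigcup_ns_n\cup\{\delta\}$. At step $n$,
fix $\gamma_n<\delta$ above $\gamma$, above $s_n$, above the $n$th point of
$C_\delta$, and above a point of $u_n\setminus s_n$. The set
$s_{n+1}\setminus s_n$ will lie above $\gamma_n$. Then $t$ satisfies (T2) and
(T3) at $\delta$.

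If $\alpha=0$, obtain $s_{n+1}$ from Lemma \ref{step}, using $\beta$, $C_\delta$,
$W$, and the $n$th dense set in $M$. Put $Z=\{\delta\}$.

If $\alpha>0$, fix basic $\alpha_n<\alpha$ with $\sum_n(\alpha_n+1)=\alpha$. At
step $n$ choose an interval of the tower of length $\alpha_n$ whose last model
belongs to $M$, contains $s_n$, and has height $\mu>\gamma_n$. By Lemma
\ref{greedy}(a), we can arrange that $g_\beta(\mu)\in M$ if it is defined. Let
$W'$ be $W\cap(\mu+1)$, together with the node $g_\beta(\mu)\cup\{\mu\}$ if
$g_\beta(\mu)$ is defined. Thus $W'\in M$. Let $\beta'=\min(C_\delta\setminus\mu)$.

For each $\gamma'<\mu$ above $\gamma_n$ and above $C_\delta\cap\mu$, apply the
induction hypothesis to this interval and to $s_n,\gamma',\beta',W'$. Call the
results $t_{\gamma'},a_{\gamma'},Z_{\gamma'}$. These choices can be made by a
function in $M$, so the set $Y$ of tiles $(t_{\gamma'},a_{\gamma'})$ is in
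$\Ycal_\beta$. We verify the hypothesis of Lemma \ref{greedy}(b).

The body and span of $(t_{\gamma'},a_{\gamma'})$ lie in $(\gamma',\mu)$, by (T2).
So the span misses any given finite set once $\gamma'$ is large. Now let
$(y,b)\in\Fcal_\beta$. We show that $a_{\gamma'}\cap b=\emptyset$ for all large
$\gamma'<\mu$. This is clear if $b\cap\mu$ is bounded in $\mu$. If $\mu\in b$,
it holds because $b\cap\mu\subseteq g_\beta(\mu)\subseteq W'$. In the remaining
case, $\mu\notin b$ is a limit point of $b$. For large $\gamma'$, the function
$g_{C_\mu}$ predicts $y$ on $b\cap(\gamma',\mu)$, and $y$ has a point in
$\gamma'\setminus s_n$. Any $\xi\in a_{\gamma'}\cap b$ would then give
\[
y\cap\xi=g_{C_\mu}(\xi)=t_{\gamma'}\cap\xi ,
\]
which contradicts $t_{\gamma'}\cap\gamma'=s_n$.

Hence some $(t_{\gamma'},a_{\gamma'})$ is in $\Fcal_\beta$. Let
$s_{n+1}=t_{\gamma'}$. On $a_{\gamma'}$ this node is predicted by $g_\beta$, and
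also by $g_{\beta'}$, which agrees there with $g_{C_\delta}$.

Finally let $a$ be the union of the chosen bodies, and let $Z$ be the union of
the chosen sets $Z_{\gamma'}$ and $\{\delta\}$. Then $Z$ has ordertype
$\alpha+1<\rho$, so (T1) holds at $\delta$ and $t\in T$. Since $t$ is totally
generic for cofinally many models below $M$, it is totally generic for $M$.
The remaining requirements hold by construction.
\end{proof}

\begin{thm}\label{tree_thm}
Assume CH. There is a club $E$ such that $T_E$ has no uncountable branch. This
tree is completely proper and weakly $\alpha$-proper for all $\alpha<\rho$.
\end{thm}

\begin{proof}
Suppose that every $T_E$ has an uncountable branch, and choose one for each $E$.
Put $\lambda=\omega\cdot\rho$. For a club $E$, define clubs $E_\xi$
$(\xi\le\lambda)$ as follows. Let $E_0=E$, let $E_{\xi+1}$ be the union of the
chosen branch of $T_{E_\xi}$, and take intersections at limits.

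Let $\delta\in E_\lambda$ and $\nu_\xi=\min(E_\xi\setminus(\delta+1))$. By (T3)
and (T2),
\begin{equation}\label{sandwich}\tag{$*$}
\nu_\xi<\ind(E_{\xi+1}\cap\delta)<\nu_{\xi+2}.
\end{equation}
So for limit $\eta\le\lambda$ we have
$\nu_\eta=\sup_{\xi<\eta}\nu_\xi=\sup_{\xi<\eta}\ind(E_{\xi+1}\cap\delta)$.
These ordinals are therefore determined by $\Seq{E_\xi\cap\delta:\xi<\lambda}$.
Moreover, for each $\xi<\lambda$ the set
$\{\nu_\eta:\xi<\eta<\lambda,\ \eta\text{ a limit}\}$ is contained in $E_\xi$ and
is thick at $\nu_\lambda$.

Define the \emph{seed} of $E$ to be $(\delta_0,\Seq{E_\xi\cap\delta_0:\xi<\lambda})$,
where $\delta_0=\min E_\lambda$. Suppose $E$ and $E'$ have the same seed,
$\delta^*\in E_\lambda\cap E'_\lambda$, and $E\cap\delta^*=E'\cap\delta^*$.
We claim that $E_\xi\cap\delta^*=E'_\xi\cap\delta^*$ for all $\xi<\lambda$. Let
$\delta\le\delta^*$ be the largest element of $E_\lambda\cap E'_\lambda$ below
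which the two sequences agree. If $\delta<\delta^*$, then the two sequences have
the same $\nu_\eta$ for limit $\eta\le\lambda$, and $\nu_\lambda\le\delta^*$. So
each $E_\xi\cap E'_\xi$ is thick at $\nu_\lambda$. Induction on $\xi$, with
Lemma \ref{unique} at successor steps, gives
$E_\xi\cap\nu_\lambda=E'_\xi\cap\nu_\lambda$. This contradicts the maximality of
$\delta$ and proves the claim.

For $c\subseteq\delta<\omega_1$, let $S(c,\delta)$ be the set of all
$E_1\cap\delta$, where $E$ is a club with $E\cap\delta=c$ and
$\delta\in E_\lambda$ whose seed has index below $\delta$. By the claim,
$S(c,\delta)$ is countable. Recursively build a club $E$ such that, for each
$\delta\in E$, the next element of $E$ exceeds the index of every member of
$S(E\cap\delta,\delta)$. For all large $\delta\in E_\lambda$ we have
$E_1\cap\delta\in S(E\cap\delta,\delta)$. This contradicts \eqref{sandwich}
with $\xi=0$.
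\end{proof}

\section{The coding}\label{coding_sec}

We now work in ZFC. Order $\Omega=\omega_1\times\omega_2$ coordinatewise. A
\emph{row} of a product is the set of its points with a given first coordinate.
A \emph{P-ideal} is an ideal of countable sets which contains the finite sets
and is $\sigma$-directed under $\subseteq^*$. A set is \emph{inside} an ideal if
all its countable subsets belong to the ideal. We will attach a P-ideal on
$\Omega$ to each subset of $\omega_1$.

Let $\Lambda$ be the set of finite partial functions from $\omega_1$ to $2$. For
each $\eta<\omega_2$ of cofinality $\omega$, fix an increasing cofinal sequence
$\Seq{\eta(n):n<\omega}$ and a color $\col(\eta)\in\Lambda$, so that each color
is used on a stationary set. Let $l_\eta$ be the function with constant value
$\col(\eta)$ on $\{(n,\xi):\eta(n)<\xi<\eta\}$. Two partial functions on a product
\emph{cohere} if, outside finitely many rows, they agree wherever both are defined.

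\begin{lem}\label{coherent}
There are functions $h_y:\omega\times y\to\Lambda$, for countable
$y\subseteq\omega_2$, which cohere with each other and with every $l_\eta$.
\end{lem}

\begin{proof}
We define $h_y$ for $y\subseteq\eta$ by recursion on $\eta<\omega_2$. Note that
$l_{\eta'}$ coheres with any function whose second coordinates are bounded below
$\eta'$. At a successor step give the new column the constant value $\emptyset$.
That column meets the domain of each $l_{\eta'}$ in a finite set. At a step of
cofinality $\omega_1$ there are no new sets $y$.

Suppose $\eta$ has cofinality $\omega$. Let $\Seq{y_i:i<\omega_1}$ be a
$\subseteq$-increasing sequence of countable sets with union $\eta$. Recursively
choose $v_i:\omega\times y_i\to\Lambda$ which coheres with $l_\eta$, with $v_j$
for $j<i$, and with $h_{y_i\cap\eta(n)}$ for $n<\omega$. Such a $v_i$ then coheres
with every previously defined $h_y$ and with every $l_{\eta'}$. Consequently, at
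each stage the countably many listed functions cohere pairwise. To find $v_i$,
enumerate them in type $\omega$. At each point use the value of the first one
defined there, or $\emptyset$ if there is none. Finally, for $y$ cofinal in
$\eta$, let $h_y$ be the restriction of some $v_i$ with $y\subseteq y_i$.
\end{proof}

Fix injections $e_\delta:\delta\to\omega$ $(\delta<\omega_1)$, any two of which
differ at only finitely many points of their common domain (see \cite{walks}).
On $\delta\times y$ define $h_{\delta,y}(\nu,\xi)=h_y(e_\delta(\nu),\xi)$. These
functions also cohere pairwise.

For $A:\omega_1\to2$, let $\Ical_A$ consist of the countable $x\subseteq\Omega$
with finite rows which have the following property, where
$x\subseteq\delta\times y$. For each $\zeta<\omega_1$, all but finitely many
$(\nu,\xi)\in x$ with $\nu>\zeta$ satisfy
\[
(\zeta,A(\zeta))\in h_{\delta,y}(\nu,\xi).
\]
By coherence, the choice of $\delta$ and $y$ does not matter.

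\begin{lem}\label{ideals}
Each $\Ical_A$ is a P-ideal, and every cofinal subset of $\Omega$ has an infinite
subset in $\Ical_A$. If $A\ne B$, then no uncountable set is inside both
$\Ical_A$ and $\Ical_B$.
\end{lem}

\begin{proof}
A subset of $\delta\times y$ is in $\Ical_A$ exactly when it has finite
intersection with each of countably many fixed sets. Hence $\Ical_A$ is a P-ideal.

Let $S\subseteq\Omega$ be cofinal. Uncountably many of the sections
$S_\nu=\{\xi:(\nu,\xi)\in S\}$ are unbounded in $\omega_2$. Choose distinct
$\nu_k$ $(k<\omega)$ with unbounded sections, and $\delta<\omega_1$ above them.
Write $A\rest\delta$ as an increasing union of $a_i\in\Lambda$ $(i<\omega)$.
Choose $\eta_i$ of color $a_i$ which is a limit point of every $S_{\nu_k}$. Choose
a countable $y$ such that every $\eta_i$ is a limit point of every
$y\cap S_{\nu_k}$. Since $h_y$ coheres with $l_{\eta_i}$, for all but finitely
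many $k$ there is $\xi\in y\cap S_{\nu_k}$ with $h_{\delta,y}(\nu_k,\xi)=a_i$.
Picking one such point for each $i$, in distinct rows, gives an infinite subset
of $S$ in $\Ical_A$.

An uncountable set inside both ideals has finite rows. For any $\zeta$ it
therefore has infinitely many points with first coordinate above $\zeta$, and so
$A(\zeta)=B(\zeta)$.
\end{proof}

Fix $\Ical=\Ical_A$. A subset of $\Ical$ is \emph{cofinal} if it is cofinal under
$\subseteq^*$. In both $\Omega$ and $\Ical$, a countable union of non-cofinal
sets is not cofinal. For $H\subseteq\Ical$, put $H[x]=\{U\in H:x\subseteq U\}$.
We will use two facts about a cofinal $H$.
\begin{enumerate}[(P1)]
\item If $Z\in\Ical$, then $H[Z\setminus F]$ is cofinal for some finite
$F\subseteq Z$. Indeed these countably many sets cover the cofinal set
$\{U\in H:Z\subseteq^*U\}$.
\item The set $\{w\in\Omega:H[\{w\}]\text{ is not cofinal}\}$ is not cofinal in
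$\Omega$. Otherwise it has an infinite subset in $\Ical$, contrary to (P1).
\end{enumerate}

A \emph{path} is the graph of a strictly increasing continuous function from a
closed subset of $\omega_1$ into $\omega_2$. Let $Q$ consist of the triples
$p=(c_p,f_p,\Hcal_p)$ such that:
\begin{itemize}
\item $c_p$ is a countable path and $f_p:c_p\to\omega$;
\item for each $n$, the set $x^p_n=\{w\in c_p:f_p(w)<n\}$ is in $\Ical$;
\item $\Hcal_p$ is a countable set of pairs $(n,H)$ with $n<\omega$ and $H$
cofinal in $\Ical$.
\end{itemize}
Put $p\le q$ if $c_q$ end extends $c_p$, $f_p\subseteq f_q$,
$\Hcal_p\subseteq\Hcal_q$, and $(n,H[x^q_n\setminus x^p_n])\in\Hcal_q$ for every
$(n,H)\in\Hcal_p$. Any pair $(n,H)$ with $H$ cofinal can be added to $\Hcal_p$.
By (P2), any sufficiently high point of $\Omega$ can be added to $c_p$.

Call $Y\subseteq\Omega$ \emph{$M$-large} if it almost contains every member of
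$\Ical\cap M$. Finite intersections of $M$-large sets are $M$-large.

\begin{lem}\label{Qstep}
Let $M$ be suitable, $p\in Q\cap M$, $D\in M$ dense, $m<\omega$, and let $Y$ be
$M$-large. Then there is $q\ge p$ in $D\cap M$ with
$x^q_m\setminus x^p_m\subseteq Y$.
\end{lem}

\begin{proof}
Let $H\in M$ be the set of $U\in\Ical$ for which no $q\ge p$ in $D$ has
$x^q_m\setminus x^p_m\subseteq U$. Suppose the lemma fails. For each
$U\in\Ical\cap M$, the set $U\cap Y$ is a finite modification of $U$. So it lies
in $M$, and hence in $H$. By elementarity $H$ is cofinal. Add $(m,H)$ to
$\Hcal_p$ and extend the result to $q\in D$. Then $H[x^q_m\setminus x^p_m]$ is
nonempty, contrary to the definition of $H$.
\end{proof}

Let $X$ be a countable, sufficiently elementary submodel containing $Q$. A
\emph{guide} for $X$ is a pair $(Z,F)$, where $Z\subseteq\Omega\cap X$ is
$X$-large and $F$ assigns a finite subset of $Z$ to each cofinal $H\in X$. A
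filter $G\subseteq Q\cap X$ \emph{obeys} the guide if for every $p\in G$ and
$(n,H)\in\Hcal_p$ there is $q\ge p$ in $G$ such that
\[
x^r_n\setminus x^q_n\subseteq Z\setminus F(H[x^q_n\setminus x^p_n])
\quad\text{for all }r\in G.
\]
Put $w_X=(X\cap\omega_1,\sup(X\cap\omega_2))$.

\begin{lem}\label{guide}
There is a guide for $X$ such that every $G\in\Gen(X,Q)$ which obeys it has an
upper bound with path $\bigcup_{p\in G}c_p\cup\{w_X\}$. The value of $f$ at $w_X$
can be prescribed arbitrarily.
\end{lem}

\begin{proof}
Choose an $X$-large $Z\subseteq X$ in $\Ical$. If $H\in X$ is cofinal, then so is
$H[\{w_X\}]$, by (P2) and elementarity. Using (P1), choose $F(H)$ so that
$H[\{w_X\}\cup(Z\setminus F(H))]$ is cofinal.

Let $G$ be generic and obey $(Z,F)$. By genericity,
$c=\bigcup_{p\in G}c_p\cup\{w_X\}$ is a path. Extend $\bigcup_{p\in G}f_p$
arbitrarily to $f:c\to\omega$, and let $x_n=\{w:f(w)<n\}$. Suppose $p\in G$ and
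$(n,H)\in\Hcal_p$. Take $q$ witnessing obedience, and put
$H'=H[x^q_n\setminus x^p_n]$. Then $x_n\subseteq x^q_n\cup Z\cup\{w_X\}$, so
$x_n\in\Ical$. By genericity this applies to every $n$. Also
\[
H[x_n\setminus x^p_n]\supseteq H'[\{w_X\}\cup(Z\setminus F(H'))],
\]
so $H[x_n\setminus x^p_n]$ is cofinal. Adding all the pairs
$(n,H[x_n\setminus x^p_n])$ to $\bigcup_{p\in G}\Hcal_p$ gives the upper bound.
\end{proof}

\begin{lem}
$Q$ is completely proper, and is $\alpha$-proper for every $\alpha<\omega_1$.
\end{lem}

\begin{proof}
Suppose we are given a suitable $M$, a condition $p_0\in Q\cap M$, and countably
many guides for $M$. Build increasing conditions $p_k\in M$, nondecreasing
integers $m_k$, and decreasing $M$-large sets $Y_k$ such that
\begin{equation}\label{commit}\tag{$**$}
x^{p_{k+1}}_{m_k}\setminus x^{p_k}_{m_k}\subseteq Y_k .
\end{equation}
List, with infinite repetition, all tuples consisting of a given guide $(Z,F)$, a
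condition $r\in Q\cap M$, and a pair $(n,H)\in\Hcal_r$. If the $k$th tuple has
$r\le p_k$, take $m_k\ge n$ and
$Y_k\subseteq Z\setminus F(H[x^{p_k}_n\setminus x^r_n])$. However the $p_{k+1}$
are chosen subject to \eqref{commit}, they generate a filter which obeys all the
guides. Lemma \ref{Qstep} lets us make this filter generic. Complete properness
now follows from Lemmas \ref{criterion} and \ref{guide}.

Next we prove the following by induction on $\alpha$. If $\Seq{M_i:i\le\alpha}$
is a tower, $p\in Q\cap M_0$, $m<\omega$, and $Y$ is $M_\alpha$-large, then some
$q\ge p$ is totally generic for every $M_i$ and has
$x^q_m\setminus x^p_m\subseteq Y$.

Run the construction above in $M_\alpha$ with the guide of Lemma \ref{guide},
starting from $p_0=p$, $m_0\ge m$, and $Y_0\subseteq Y$. The induction hypothesis,
applied to an interval of the tower ending at $j<\alpha$, can supply a step
satisfying \eqref{commit} which lies in $M_{j+1}$. To see this, choose an
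$M_j$-large $U\in\Ical\cap M_{j+1}$. Then $U\cap Y_k$ is $M_j$-large and belongs
to $M_{j+1}$, so elementarity applies with this set in place of $Y_k$.

If $\alpha=0$, use Lemma \ref{Qstep} at every step. If $\alpha=j+1$, use the
induction hypothesis for $[0,j]$ at the first step and Lemma \ref{Qstep}
afterwards. If $\alpha$ is a limit, use the induction hypothesis on consecutive
bounded intervals which exhaust $\alpha$. In each case the resulting filter is
generic over $M_\alpha$. Take its upper bound from Lemma \ref{guide}, giving the
top point the value $m$.
\end{proof}

\begin{thm}\label{coding_thm}
The forcing axiom for completely proper forcings which are $\alpha$-proper for
all $\alpha<\omega_1$ implies $2^{\aleph_1}=\aleph_2$.
\end{thm}

\begin{proof}
For each $A:\omega_1\to2$, apply the axiom to the forcing associated with
$\Ical_A$. This gives an uncountable path $c_A$ which is a countable union of sets
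inside $\Ical_A$. Let $\gamma_A<\omega_2$ be the supremum of its range. If
$\gamma_A=\gamma_B$, then $c_A$ and $c_B$ are continuous increasing maps from
clubs cofinally into the same ordinal, so they agree on a club. Some uncountable
subset of $c_A\cap c_B$ is then inside both ideals, and $A=B$ by Lemma
\ref{ideals}. Thus $A\mapsto\gamma_A$ is an injection into $\omega_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Increasing $\rho$ weakens the axiom, so we may assume $\rho$ is infinite and
indecomposable. Theorem \ref{tree_thm} gives $2^{\aleph_0}>\aleph_1$, and Theorem
\ref{coding_thm} gives $2^{\aleph_1}=\aleph_2$.
\end{proof}

\section{The iteration theorem}\label{iteration_sec}

Fix a countable support iteration $\Seq{P_\xi;\dot Q_\xi:\xi<\kappa}$ of
$\omega$-proper, $2$-complete forcings, together with names for witnesses to
$2$-completeness. We give each $P_\xi$ its separative preorder. For limit $\xi$,
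we then have $p\le q$ if and only if $p\rest\zeta\le q\rest\zeta$ for all
$\zeta<\xi$.

Expand $H(\theta)$ by constants for the iteration and the sequence of witnesses.
Recursively let $\Ecal_\xi$ be the club of countable elementary submodels of its
further expansion by the constant $\xi$ and the predicate
$\{(\zeta,K):\zeta<\xi,\ K\in\Ecal_\zeta\}$. If $N\in\Ecal_\xi$ and
$\zeta\in N\cap\xi$, then $N\in\Ecal_\zeta$. In this section a \emph{model} is a
member of $\Ecal_0$.

We use the preservation theorem for $\omega$-properness in its usual form
(\cite[V.3]{PIF}, \cite[\S5]{Abr}).
\begin{enumerate}[(E)]
\item Let $K_0\in K_1\in\cdots$ be models, let $\gamma<\gamma'$ be in $K_0$, and
let $q\in P_\gamma$ be generic for every $K_i$. Suppose $q$ forces that
$\dot r\in P_{\gamma'}\cap K_0$ and $\dot r\rest\gamma\in\dot G$. Then some
$q'\in P_{\gamma'}$ with $q'\rest\gamma=q$ is generic for every $K_i$ and forces
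$\dot r\in\dot G$.
\end{enumerate}
Recall also that a proper forcing which adds no reals adds no countable sequences
of ground model elements.

Write $\Gen(N,\gamma)$ for $\Gen(N,P_\gamma)$. If $G\in\Gen(N,\gamma)$ and
$\zeta\le\gamma$ is in $N$, put $G\rest\zeta=\{p\rest\zeta:p\in G\}$. We say $G$
is \emph{generic for} a model $K\in N$ if $G\cap K\in\Gen(K,\gamma)$. A
\emph{filtration} of $N$ is an $\in$-increasing $\omega$-sequence of models with
union $N$. We say $G$ \emph{follows} a filtration if it is generic for all but
finitely many of its terms.

\begin{lem}\label{one}
Suppose $P_\gamma$ adds no reals, $M\in N$ are models, $\gamma<\gamma'$ are in
$M$, and $G\in\Gen(N,\gamma)$.
\begin{enumerate}[(a)]
\item $G\cap M$ belongs to $N$ and is bounded by a member of $G$.
\item If $r\in P_{\gamma'}\cap N$ and $r\rest\gamma\in G$, then some
$H\in\Gen(N,\gamma')$ contains $r$ and has $H\rest\gamma=G$.
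\item Suppose $P_{\gamma'}$ adds no reals, $G\cap M$ follows a filtration
$\tau\in N$ of $M$, and $p\in P_{\gamma'}\cap M$ has $p\rest\gamma\in G$. Then
some $h\in\Gen(M,\gamma')$ contains $p$, follows $\tau$, and has a bound $r\in N$
with $r\rest\gamma\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), $G$ contains a condition deciding $\dot G\cap M$. For (b), meet the dense
sets in $N$ one at a time, keeping the restrictions to $\gamma$ in $G$. For (c),
let $q\in G$ bound $G\cap M$. Apply (E) to a tail of $\tau$ to obtain $r_0\ge p$
in $N$ which is generic for that tail and has $r_0\rest\gamma=q$. The conditions
$r\rest\gamma$, where $r\ge r_0$ decides $\dot G\cap M$, are dense above $q$. So
$G$ contains one of them, with $r\in N$.
\end{proof}

A pair $G^0,G^1\in\Gen(N,\gamma)$ \emph{agrees on $M$} if
$G^0\cap M=G^1\cap M\in\Gen(M,\gamma)$. The pair \emph{amalgamates to $\xi$} if
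the following holds for every model $M\in N$ containing $\gamma$ and $\xi$ on
which it agrees. For every $p\in P_\xi\cap M$ with $p\rest\gamma\in G^0$, there is
$h\in\Gen(M,\xi)$ containing $p$ which has bounds $r^0,r^1\in N$ with
$r^\ell\rest\gamma\in G^\ell$. The next lemma is our only use of $2$-completeness.

\begin{lem}\label{successor}
If $P_\gamma$ adds no reals, then every pair in $\Gen(N,\gamma)$ amalgamates to
$\gamma+1$.
\end{lem}

\begin{proof}
Let $M$ and $p$ be given, and put $g=G^0\cap M$. Suppose $G$ is $V$-generic and
contains a bound of $g$. Then $M[G]\cap H(\chi)^{V[G]}$ lies in the club witnessing
the $2$-completeness of $Q_\gamma$. Its transitive collapse, the collapsed values
of the names in $M$ for its elements, and the definition of the sets $A_x$ all
depend only on $g$. Since $H(\omega_1)$ is unchanged, the sets $A_x$ associated
with $p(\gamma)$ can be computed in $V$.

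By genericity over $N$, there are $q^\ell\in G^\ell$ bounding $g$ and
$x^\ell\in H(\omega_1)$ such that $q^\ell$ forces every member of $A_{x^\ell}$ to
be the collapse of a bounded filter. Together with $g$, any member of
$A_{x^0}\cap A_{x^1}$ determines a filter $h\in\Gen(M,\gamma+1)$ containing $p$.
It has bounds $r^\ell$ with $r^\ell\rest\gamma=q^\ell$. By elementarity there are
such $h,r^0,r^1$ in $N$.
\end{proof}

At limit stages we will amalgamate only pairs of a special kind. Let
$G\in\Gen(N,\gamma)$. A \emph{$G$-pair} is a pair of models $(K,K')$ with
$\gamma\in K\in K'\in N$ such that $G$ is generic for both. A set of $G$-pairs is
\emph{cofinal} if its first coordinates cover $N$. Given a model $N'\ni N$, a
filtration $\tau$ of $N$ is \emph{rich over $(G,N')$} if $G$ follows $\tau$ and
every cofinal set $W\in N'$ of $G$-pairs contains infinitely many pairs of
consecutive terms of $\tau$.

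If $N\in\Ecal_1$, then rich filtrations exist. Indeed the set of all $G$-pairs is
cofinal, by properness and genericity. We can therefore concatenate $G$-pairs,
drawing infinitely often from each of the countably many sets $W$.

A pair $(G^0,G^1)$ in $\Gen(N,\gamma)$ is \emph{staggered by $N'$} if
$N,G^0\in N'$ and there is $\gamma_*\le\gamma$ in $N$ such that
$G^0\rest\gamma_*=G^1\rest\gamma_*$ and $G^1$ follows a filtration which is rich
over $(G^0\rest\gamma_*,N')$. We will prove the following for all $\xi\le\kappa$.
\begin{itemize}
\item[$(\mathrm A_\xi)$] $P_\xi$ adds no reals. Moreover, if $\gamma<\xi$ and
$N,N'\in\Ecal_{\xi+1}$, then every pair in $\Gen(N,\gamma)$ which is staggered by
$N'$ amalgamates to $\xi$.
\end{itemize}
For $\xi>0$ the first assertion follows from the second. With $\gamma=0$ the
trivial pair is staggered, and amalgamating it gives totally generic conditions.

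The limit case uses a game. Let $N$ be a model containing an increasing sequence
$\vec\gamma=\Seq{\gamma_n:n<\omega}$ with supremum $\lambda\le\kappa$. Let
$q\in P_{\gamma_0}$ bound a filter $G_0\in\Gen(N,\gamma_0)$ which follows a
filtration $\tau$. In round $n$ of the game $\Gamma(N,\vec\gamma,\tau,q)$, Player
I chooses $p_n\in P_{\gamma_{n+1}}\cap N$ with $p_n\rest\gamma_n\in G_n$. Player
II must answer with a filter $G_{n+1}\in\Gen(N,\gamma_{n+1})$ which contains
$p_n$, restricts to $G_n$, and follows $\tau$. Player II wins if there is
$r\in P_\lambda$ such that $r\rest\gamma_0=q$ and $r\rest\gamma_n$ bounds $G_n$
for every $n$.

\begin{lem}\label{game}
In this situation, assume $(\mathrm A_\zeta)$ for all $\zeta<\lambda$. Then there
is $q_0\ge q$ such that II has a winning strategy in $\Gamma(N,\vec\gamma,\tau,q_0)$.
\end{lem}

\begin{proof}
Choose $N=N_0\in N_1\in\cdots$ with $q,\tau\in N_1$ and $N_k\in\Ecal_\lambda$ for
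$k\ge1$. Let $N_\omega$ be their union. Choose $L_0\in L_1\in\cdots$ in
$\Ecal_\lambda$ with $\Seq{N_k:k<\omega}\in L_0$.

Player II keeps a tree of possible values of the generic filter. An
\emph{$n$-system} consists of a nonempty tree $S\subseteq2^{<\omega}$ closed under
$s\mapsto s0$, models $M_s\in\{N_k:k<\omega\}$, and filters
$F_s\in\Gen(M_s,\gamma_n)$ for $s\in S$. The root and the nodes ending in $1$ are
\emph{marked}, and each marked $s$ also carries a filtration $\tau_s$ of $M_s$.
We require:
\begin{enumerate}[(S1)]
\item $M_\emptyset=N$ and $\tau_\emptyset=\tau$; if $u$ is a child of $s$, then
$M_s\in M_u=M_{s0}$ and $F_u\cap M_s=F_s$;
\item if $s$ is marked, then $s1\notin S$, $\tau_s\in M_{s0}$, and $F_s$ follows
$\tau_s$;
\item if $s1\in S$, then for some $m\le n$ we have
$F_{s0}\rest\gamma_m=F_{s1}\rest\gamma_m$, and $\tau_{s1}$ is rich over
$(F_{s0}\rest\gamma_m,M_{s00})$.
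\end{enumerate}
In (S3) the pair $(F_{s0},F_{s1})$ is staggered by $M_{s00}$, since
$F_{s0}\in M_{s00}$ by Lemma \ref{one}(a). Call $s$ \emph{free} if it is unmarked
and $s1\notin S$. A \emph{ray} is a branch of $S$ with infinitely many free nodes.

At the start of round $n$, II will have an $n$-system in $L_n$ with
$F_\emptyset=G_n$. She will also have a condition $q_n\in P_{\gamma_n}$ which is
generic for every $L_m$ with $m\ge n$ and which forces
\begin{equation}\label{ray}\tag{$\dagger$}
\text{there is a ray $b$ with $F_s\subseteq\dot G$ for all $s\in b$.}
\end{equation}
She will arrange $q_{n+1}\rest\gamma_n=q_n$, so that $\bigcup_nq_n$ witnesses her
victory.

To begin, extend $q$ within $L_0$ to a condition which is generic for every $N_k$
and decides $\dot G\cap N_\omega$. The decided filter gives a $0$-system with a
single branch. Extend again to a condition $q_0$ generic for every $L_m$. Now
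suppose I plays $p_n$. Player II proceeds in three steps.

\emph{Step 1: extending the old filters.} Working in $L_n$, put $p_\emptyset=p_n$
and recurse on $s\in S$. Suppose $p_s\in P_{\gamma_{n+1}}\cap M_s$ is given, with
$p_s\rest\gamma_n\in F_s$. Choose $F'_s\in\Gen(M_s,\gamma_{n+1})$ containing $p_s$
and, for each child $u$ of $s$, a bound $p_u\in M_u$ of $F'_s$ with
$p_u\rest\gamma_n\in F_u$.

If $s$ has two children, this is possible by $(\mathrm A_{\gamma_{n+1}})$. If $s$
has one child, use Lemma \ref{one}(c). Apply it with $\tau_s$ when $s$ is marked,
and otherwise with any filtration in $M_{s0}$ which $F_s$ follows. Since
$F'_s\rest\gamma_n=F_s$, the filters $F'_s$ form an $(n+1)$-system on $S$. Player
II answers $G_{n+1}=F'_\emptyset$.

\emph{Step 2: listing ways to leave the tree.} Still in $L_n$, choose for each
free $s$ a filtration $\sigma_s$ of $M_{s0}$ which is rich over $(F_{s0},M_{s00})$.
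By elementarity, it can be taken in the first $N_k$ which has $M_{s00}$ as an
element. A \emph{forecast} consists of a ray $b$ and, for each free $s\in b$, a
filter $H_s\in\Gen(N_\omega,\gamma_{n+1})$ with a bound $r_s$, such that:
\begin{itemize}
\item $p_{s0}\in H_s$ and $F_{s0}\subseteq H_s\rest\gamma_n$;
\item $H_s$ is generic for $M_{s0}$, and $H_s\cap M_{s0}$ follows $\sigma_s$;
\item $H_s$ is generic for $M_t$ whenever $t\in b$ and $M_{s00}\in M_t$.
\end{itemize}
A $V$-generic $G\subseteq P_{\gamma_n}$ \emph{realizes} the forecast if it contains
every $r_s\rest\gamma_n$.

We claim that every $V$-generic $G\ni q_n$ realizes a forecast in $L_n$. Take $b$
as in \eqref{ray}, and let $s\in b$ be free. Let $t$ be the first node of $b$ with
$M_{s00}\in M_t$. Apply Lemma \ref{one}(c) to $M_{s0}\in M_t$, $F_t$, $\sigma_s$,
and $p_{s0}$. This gives $r\in M_t$ with $r\rest\gamma_n\in G$. Some member of $G$
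bounds $G\cap N_\omega$. So (E) extends $r$ to a condition generic for all the
models on $b$ from $M_t$ on, with its restriction still in $G$. By density we can
extend further to decide $\dot G\cap N_\omega$, again keeping the restriction in
$G$. This gives $r_s$ and $H_s$.

The forecast so obtained is in $V$, because $P_{\gamma_n}$ adds no countable
sequences. The set of forecasts belongs to $L_n$, and $q_n$ is generic for $L_n$.
Hence $G$ realizes a forecast in $L_n$, as claimed.

\emph{Step 3: adding branches.} Enumerate the forecasts in $L_n$, writing $b^j$,
$H^j_s$, $r^j_s$ for the data of the $j$th. Choose distinct free nodes
$s_j\in b^j$. For $s=s_j$, add the nodes $s1,s10,s100,\dots$ to $S$. Put
$M_{s1}=M_{s0}$ and $\tau_{s1}=\sigma_s$. Let $M_{s10},M_{s100},\dots$ enumerate
in increasing order the models $M_t$ with $t\in b^j$ and $M_{s00}\in M_t$. For each
of these new nodes $u$, put $F'_u=H^j_s\cap M_u$.

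Condition (S1) holds because $p_{s0}\in H^j_s$ bounds $F'_s$. Condition (S2) holds
because $s$ was free and by the choice of $\sigma_s$. Condition (S3) holds at $s$
with $m=n$, and its old instances are unaffected. So we have an $(n+1)$-system,
and the choices can be made in $L_{n+1}$.

Let $\dot r$ name $r^j_{s_j}$ for the least $j$ whose forecast is realized. Then
$q_n$ forces $\dot r\in L_n$ and $\dot r\rest\gamma_n\in\dot G$. Apply (E) to $q_n$,
$\dot r$, and $\Seq{L_m:m\ge n}$ to obtain $q_{n+1}$. It forces that the generic
filter contains some $H^j_{s_j}$. The new branch through $s_j1$ is then a ray
witnessing \eqref{ray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iteration}]
We prove $(\mathrm A_\xi)$ by induction on $\xi$; the case $\xi=0$ is trivial. Fix
$\gamma$, $N$, $N'$, a staggered pair $(G^0,G^1)$, and $M$ and $p$ as in the
definition of amalgamation.

Suppose $\xi=\zeta+1$. If $\gamma=\zeta$, use Lemma \ref{successor}. Otherwise
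apply $(\mathrm A_\zeta)$ to $p\rest\zeta$. By Lemma \ref{one}(b), extend each
$G^\ell$ to a member of $\Gen(N,\zeta)$ containing the bound so obtained. The new
pair agrees on $M$, so Lemma \ref{successor} applies to it.

Suppose $\xi$ is a limit. Fix an increasing $\vec\gamma\in N$ which is cofinal in
$M\cap\xi$ and has $\gamma_0=\gamma$. Let $\gamma_*$ and $\tau$ witness staggering,
and put $G_*=G^0\rest\gamma_*$. We first find a smaller model on which the pair is
staggered in the opposite order. Let $W$ be the set of $G_*$-pairs $(K,K')$ of
members of $\Ecal_\xi$ such that $\gamma\in K$, $G^0$ is generic for $K$, and
$G^0\cap K$ follows a filtration $\sigma\in N$ which is rich over $(G_*\cap K,K')$.
Since $G^0\in N'$ and $N'\in\Ecal_{\xi+1}$, we have $W\in N'$.

To see that $W$ is cofinal, fix $x\in N$. Let $D$ be the set of $q\in P_\gamma$
for which there are $K\in K'$ in $\Ecal_\xi$, with $x,\gamma_*,\gamma\in K$, such
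that:
\begin{itemize}
\item $q\rest\gamma_*$ is totally generic for $K'$;
\item $q$ bounds some $H\in\Gen(K,\gamma)$ which follows a filtration rich over
$(H\rest\gamma_*,K')$.
\end{itemize}
This set is dense. Given $u\in P_\gamma$, choose $K\in K'$ in $\Ecal_\xi$ with
$u,x,\gamma_*,\gamma\in K$. Extend $u\rest\gamma_*$ to a condition $q_*$ which is
totally generic for both. Let $H_*\in\Gen(K,\gamma_*)$ be bounded by $q_*$, and
choose $\sigma$ rich over $(H_*,K')$. Apply (E) to $q_*$, $u$, and a tail of
$\sigma$, and then extend to decide $\dot G\cap K$. The result is in $D$. Now
$D\in N$, so $G^0$ meets $D$. Witnesses chosen in $N$ give $(K,K')\in W$ with
$x\in K$.

Since $\tau$ is rich and $G^1$ follows it, there is $(K,K')\in W$ such that
$M,\vec\gamma\in K$ and $G^1$ is generic for both $K$ and $K'$. Let $\sigma^0$
witness $(K,K')\in W$. By Lemma \ref{one}(a), $G^1\cap K\in K'$, so we can choose
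a filtration $\sigma^1\in K'$ of $K$ which $G^1\cap K$ follows.

By Lemma \ref{game}, the conditions $q$ for which II wins
$\Gamma(K,\vec\gamma,\sigma^\ell,q)$ are dense above any bound of $G^\ell\cap K$.
Genericity over $N$ gives such a $q^0\in G^0$, with a winning strategy $\Sigma^0$.
Genericity over $K'$ gives such a $q^1\in G^1\cap K'$, with a winning strategy
$\Sigma^1\in K'$. The moves of I lie in $K$, so every answer of $\Sigma^1$ lies
in $K'$.

We play against both strategies at once. Let $H^\ell_n\in\Gen(K,\gamma_n)$ be the
current filters, starting with $H^\ell_0=G^\ell\cap K$. The pair $(H^1_n,H^0_n)$
is always staggered by $K'$, with witnesses $\gamma_*$ and $\sigma^0$. We maintain
that it agrees on $M$. We also build $p=p_0\le p_1\le\cdots$ in $P_\xi\cap M$ with
$p_n\rest\gamma_n\in H^0_n$.

In round $n$, choose $p_{n+1}\ge p_n$ in $M$ and in the $n$th dense subset of
$P_\xi$ from $M$, with $p_{n+1}\rest\gamma_n\in H^0_n$. Both $K$ and $K'$ are in
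$\Ecal_{\gamma_{n+1}+1}$. So $(\mathrm A_{\gamma_{n+1}})$ gives a filter in
$\Gen(M,\gamma_{n+1})$ containing $p_{n+1}\rest\gamma_{n+1}$, with bounds
$r^\ell_n\in K$ such that $r^\ell_n\rest\gamma_n\in H^\ell_n$. Play $r^\ell_n$
against $\Sigma^\ell$. Both answers meet $M$ in that filter, so the construction
continues.

Since the strategies are winning, there are $r^\ell$ with
$r^\ell\rest\gamma=q^\ell$ such that $r^\ell\rest\gamma_n$ bounds $H^\ell_n$ for
every $n$. The support of each $p_m$ is contained in $M\cap\xi$, so
$r^\ell\ge p_m$. The conditions $p_m$ generate a filter $h\in\Gen(M,\xi)$. Thus
there is a generic $h\ni p$ with bounds restricting to $q^0$ and $q^1$. By
elementarity such objects exist in $N$. This proves $(\mathrm A_\xi)$, and hence
$P_\kappa$ adds no reals.

For the consistency statement, start with CH and a supercompact cardinal. Carry
out Baumgartner's iteration for the Proper Forcing Axiom, using the forcing
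proposed by the Laver function only when it is $\omega$-proper and $2$-complete.
Both properties are decided in a sufficiently large $H(\chi)$, so the usual
lifting argument gives the forcing axiom for this class. No reals are added, so
CH still holds.
\end{proof}

We close by noting where the two kinds of properness part ways. In Lemma
\ref{weak}, a condition generic for one model of a tower is allowed to skip
further models until it reaches one which contains it. A rich filtration supplies
its models in pairs, and the proof of Theorem \ref{iteration} needs $G^1$ to be
generic for both members of a pair. This is guaranteed by $\omega$-properness but
not by weak $\omega$-properness.

\end{document}
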